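\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Excluding a Forest Induced Minor:\\ a Correction and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Robertson and Seymour showed that excluding a forest as a minor bounds pathwidth. Bonnet, Duhamel, and Hickingbotham stated an induced version, which lists the graphs $F$ such that the graphs with no $F$ induced minor and no $K_{t,t}$ subgraph have bounded pathwidth. Their list is incomplete: it misses a tree on 18 vertices. We repair the statement by adding one condition, and give a short proof of the corrected classification, which contains their entire list.

The earlier argument rests on the structure theory of constellations. Ours needs only the Forest Minor theorem, Ramsey's theorem, and the K\H{o}v\'ari--S\'os--Tur\'an theorem.
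\end{abstract}

\section{Introduction}

We give a short proof of the classification of the induced minors whose exclusion bounds pathwidth in weakly sparse classes, and we correct its statement. A class is \emph{weakly sparse} if, for some $t$, none of its graphs has a $K_{t,t}$ subgraph.

For minors, excluding any forest bounds pathwidth~\cite{RS}. For induced minors only some forests do, even in weakly sparse classes. This is shown by the grids of Pohoata~\cite{Pohoata} and Davies~\cite{Davies}, and by the death stars of Bonamy et al.~\cite{Bonamy}. Bonnet, Duhamel, and Hickingbotham~\cite{BDH} derived one obstruction from each construction and proposed a classification in terms of the two.

A \emph{claw} is a copy of $K_{1,3}$. Three pairwise non-adjacent vertices form an \emph{asteroidal triple} if every two of them are joined by a path that misses the neighborhood of the remaining one.

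\begin{theorem}\label{thm:main}
Let $F$ be a graph and $t\geq2$. The graphs with no $F$ induced minor and no $K_{t,t}$ subgraph have bounded pathwidth if and only if $F$ is a forest that contains neither of the following.
\begin{itemize}
\item[\rm(O1)] Three disjoint claws that become an asteroidal triple when each is contracted to a vertex.
\item[\rm(O2)] Four disjoint claws $A,B,C,D$, an $A$--$B$ path $P$ avoiding $N[C\cup D]$, and a $C$--$D$ path $Q$ avoiding $N[A\cup B]$, such that at most one edge joins $A\cup B$ to $C\cup D$, no such edge meets the center of one of these claws, and \textbf{$P$ and $Q$ are disjoint and non-adjacent}.
\end{itemize}
\end{theorem}

Theorem~1 of~\cite{BDH} is this statement without the words in bold. In that form its ``only if'' direction is false, as we show below. Its ``if'' direction follows from Theorem~\ref{thm:main}.

As in~\cite{BDH}, call a graph $F$ \emph{positive} if every weakly sparse class with no $F$ induced minor has bounded pathwidth, and \emph{negative} otherwise. The positive graphs also have an explicit description.

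Let $T_{1,\ell}$ consist of $\ell$ paths on $2\ell+1$ vertices and a \emph{root} adjacent to their midpoints. The tree $T^*_\ell$ (Figure~\ref{fig:T}) is built from an edge $vu$ and $2\ell+2$ copies of $T_{1,\ell}$ as follows.
\begin{itemize}
\item Join $v$ to the roots of $\ell$ copies, and join $u$ to the roots of $\ell$ other copies.
\item Let $x$ and $y$ be the roots of the last two copies. Join $v$ to a leaf $x'$ of the first, and join $u$ to a leaf $y'$ of the second.
\item Attach to $x'$ a pendant path of $\ell$ new vertices.
\end{itemize}
Let $F_\ell$ be the disjoint union of $T^*_\ell$ and $\ell$ further copies of $T_{1,\ell}$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[vx/.style={draw,circle,fill=white,inner sep=1.7pt}]
\foreach \a/\b in {-6/0,6/0,-2/-1,-0.6/-1,0.6/-1,2/-1}
 {\draw[fill=gray!20] (\a,\b) -- ++(0.35,-0.8) -- ++(-0.7,0) -- cycle;}
\draw (-6,0)--(-4.8,0) (-3,0)--(3,0) (4.8,0)--(6,0);
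\draw (-2,-1)--(-1.3,0)--(-0.6,-1) (2,-1)--(1.3,0)--(0.6,-1);
\draw[dashed] (-3,0)--(-4.8,0)--(-4.8,-1.8) (-3,0)--(-3,-1.8)
 (3,0)--(4.8,0)--(4.8,-1.8);
\foreach \a/\b in {-4.8/0,4.8/0,-2/-1,-0.6/-1,0.6/-1,2/-1}
 {\node[vx] at (\a,\b) {};}
\foreach \a/\n in {-6/x,-3/{x'},-1.3/v,1.3/u,3/{y'},6/y}
 {\node[vx,label=above:{$\n$}] at (\a,0) {};}
\node at (-1.3,-1) {$\cdots$}; \node at (1.3,-1) {$\cdots$};
\end{tikzpicture}
\caption{The tree $T^*_\ell$. Dashed lines are paths with $\ell$ edges. Triangles are copies of $T_{1,\ell}$, except that at $x$ and at $y$ one of the $\ell$ paths is drawn separately.}
\label{fig:T}
\end{figure}

\begin{theorem}[reformulation of Theorem~\ref{thm:main}]\label{thm:alt}
A graph is positive if and only if it is an induced minor of $F_\ell$ for some $\ell$.
\end{theorem}

This replaces \cite[Theorem~2]{BDH}, which uses two families of trees $T_{2,\ell}$ and $T_{3,\ell}$. Both trees are induced minors of $T^*_{\ell'}$ for large $\ell'$.

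\medskip
Here is the counterexample. Let $H$ be the tree with edges $pq,pa,pb,qc,qd$ and three further leaves attached to each of $a,b,c,d$. Let $A,B,C,D$ be the claws formed by these four vertices and their leaves. With $P=apb$ and $Q=cqd$, every condition of (O2) holds except the bold one. So \cite[Theorem~1]{BDH} declares $H$ negative. But $H$ is an induced subgraph of $T^*_3$, with $p=v$ and $q=u$, so it is positive by Theorem~\ref{thm:alt}. We locate the error after Lemma~\ref{lem:ds}.

\medskip
The proof in~\cite{BDH} starts from a theorem of Chudnovsky, Hajebi, and Spirkl, proved over two papers~\cite{XVI,XVIII}. It says that a weakly sparse graph of large pathwidth that excludes a forest as an induced minor contains a large \emph{interrupted} or \emph{zigzagged constellation}. The first half of that theorem, which finds a large biclique induced minor, was reproved with polynomial bounds by Hajebi~\cite{Hajebi}. Hickingbotham~\cite{Hick} had earlier treated minor-closed classes, and Hickingbotham and Joret~\cite{HJ} have since treated graphs with no large induced star. We assume none of these results, though we borrow ideas from them. We make no attempt to obtain good bounds.

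\subsection{Proof Outline}

Section~\ref{sec:constructions} shows that (O1) and (O2) make a forest negative. It follows~\cite{BDH}, with the death star argument repaired. Section~\ref{sec:negative} shows that every other forest is an induced minor of some $F_\ell$. The Helly property of subtrees reduces this to two short cases.

Section~\ref{sec:positive} shows that $F_\ell$ is positive, in two steps. The first finds a large biclique induced minor. Its core is a shortened form of the ``seedling'' induction of~\cite{XVIII}, which we apply directly to a clique minor. This removes the need for the results on walls and blocks used there.

The second step finds $F_\ell$ in the biclique model, and is the main simplification. We fix a \emph{shortest} route between every two vertices on one side. Among the three routes of a triple, essentially only the longest can have a neighbor of the third vertex. Ramsey's theorem therefore leaves just three patterns, and $F_\ell$ can be read off from each. This takes the place of the structure theory of~\cite{XVI} and of the two embedding lemmas of~\cite{BDH}.

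\section{Preliminaries}

\subsection{Definitions and classical results}

We write $[n]=\{1,\dots,n\}$, and we identify a vertex set with the subgraph it induces. Two disjoint sets \emph{touch} if some edge joins them, and are \emph{anticomplete} otherwise. An \emph{induced model} of $H$ in $G$ is a family of disjoint non-empty connected \emph{branch sets}, one for each vertex of $H$, in which two sets touch exactly when their vertices are adjacent. It exists if and only if $H$ is an induced minor of $G$.

Let $\Lambda_{k,h}$ be the complete $k$-ary rooted tree of height $h$. Every forest on at most $k$ vertices is an induced subgraph of $\Lambda_{k,k}$. Every graph on at most $k$ vertices is an induced minor of the $1$-subdivision of $K_k$. Pathwidth is minor-monotone, and is unbounded on trees and on bicliques.

We use three classical theorems.
\begin{itemize}
\item \emph{Forest Minor theorem}~\cite{RS}. For every forest $F$, the graphs with no $F$ minor have bounded pathwidth.
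\item \emph{Ramsey's theorem}~\cite{Ramsey}. For all $r,k,m$, every $k$-coloring of the $r$-subsets of a large enough set is constant on the $r$-subsets of some $m$-set.
\item \emph{K\H{o}v\'ari--S\'os--Tur\'an theorem}~\cite{KST}. For fixed $s$, an $n$-vertex graph with no $K_{s,s}$ subgraph has $o(n^2)$ edges.
\end{itemize}

\subsection{Light and heavy trees}

A tree is \emph{heavy} if it contains two disjoint claws, and \emph{light} otherwise. A \emph{hub} of a tree $X$ is a vertex $c$ such that $X-c$ has no claw, that is, $X-c$ is a disjoint union of paths. If moreover $|V(X)|\leq\ell$, then $X$ is an induced subgraph of $T_{1,\ell}$ with $c$ as the root.

Recall the Helly property: pairwise intersecting subtrees of a tree have a common vertex. Applied to claws, it shows that \emph{every light tree has a hub}.

\begin{lemma}\label{lem:heavy}
A forest contains {\rm(O2)} if and only if it has two disjoint heavy subtrees $X,Y$ that are anticomplete or are joined by an edge from a leaf of $X$ to a leaf of $Y$.
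\end{lemma}

\begin{proof}
Given (O2), take $X=A\cup P\cup B$ and $Y=C\cup Q\cup D$. These are disjoint heavy subtrees. An edge between them avoids $P$, $Q$ and the four centers, so its ends are leaves of $X$ and $Y$.

Conversely, at most one edge joins $X$ and $Y$, since we are in a forest. Choose disjoint claws $A,B$ in $X$ and the $A$--$B$ path $P$, and choose $C,D,Q$ in $Y$ likewise. The centers of $A,B$ and the vertices of $P$ are not leaves of $X$, so they have no neighbor in $Y$. Together with the symmetric statement, this gives (O2).
\end{proof}

\section{The Pohoata--Davies Grid and the Death Star}\label{sec:constructions}

Both constructions consist of $n$ disjoint paths and $n$ independent \emph{stars} $s_1,\dots,s_n$.
\begin{itemize}
\item In the \emph{Pohoata--Davies grid}, each path is labeled $1,\dots,n$, and $s_i$ is adjacent to the vertices labeled $i$.
\item In the \emph{death star}, each path is labeled $1,\dots,2^{n+1}-1$, and $s_i$ is adjacent to the vertices whose label is an odd multiple of $2^i$.
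\end{itemize}
The second graph is the death star of~\cite{BDH}, with its path subdivided and repeated $n$ times. Both graphs have a $K_{n,n}$ minor and no $4$-cycle. Deleting the stars leaves only paths, so \emph{every induced model of a claw contains a star}.

\begin{lemma}\label{lem:pd}
A forest $F$ containing {\rm(O1)} is not an induced minor of a Pohoata--Davies grid.
\end{lemma}

\begin{proof}
Suppose it is. Name the claws $A,B,C$ so that their models contain stars $s_i,s_j,s_k$ with $i<j<k$. Some connected subset of $F$ contains $A\cup C$ and is anticomplete to $B$. Its branch sets connect $s_i$ to $s_k$ while avoiding $N[s_j]$. But $N[s_j]$ separates $s_i$ from $s_k$.
\end{proof}

\begin{lemma}\label{lem:ds}
A forest $F$ containing {\rm(O2)} is not an induced minor of a death star.
\end{lemma}

\begin{proof}
Suppose it is, and take $X,Y$ from Lemma~\ref{lem:heavy}. Let $s_i$ be the star of least index in the model of $X\cup Y$. By symmetry, it lies in the model of $X$.

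Choose a leaf $y$ of $Y$ such that $Y-y$ is anticomplete to $X$. Shrink the branch set of $y$ to a single vertex $w$ that touches the branch set of the neighbor of $y$ in $Y$. We still have an induced model of $Y$; let $W$ be the union of its branch sets. The set $W\setminus\{w\}$ is connected and contains no neighbor of $s_i$.

As $Y$ is heavy, $W$ contains two stars. Take a shortest path in $W$ that joins two stars and does not have $w$ as an internal vertex. Its interior has no star, so it lies in one of the $n$ paths. The two stars have indices above $i$, so the interior runs between two distinct multiples of $2^{i+1}$. It therefore contains an odd multiple of $2^i$, which is a neighbor of $s_i$. This is a contradiction.
\end{proof}

\paragraph{Remark.}
The proof of \cite[Lemma~7]{BDH} chooses the extreme star among the four claws only, and overlooks the stars in the models of $P$ and $Q$. The tree $H$ refutes that lemma directly. The death star of height $7$ in~\cite{BDH} is a path $1,\dots,127$ with stars $z_0,\dots,z_6$, where $z_i$ is adjacent to the odd multiples of $2^i$. An induced model of $H$ is given by
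\[
p=\{z_0,7,8,15,16\},\quad q=\{2,3,4\},\quad a=z_3,\quad b=z_4,\quad c=z_1,\quad d=z_2,
\]
with three neighbors of each of $z_1,\dots,z_4$, all labeled above $16$, as the leaves.

The tree $H$ is also missing from \cite[Theorem~2]{BDH}. In an induced model of $H$ in a rooted tree, one half of $H$ lies below the edge representing $pq$. So below some child of the root there are two incomparable vertices, each with at least three leaves below it. This does not happen in $T_{1,\ell}$, $T_{2,\ell}$ or $T_{3,\ell}$.

\section{Negative Forests}\label{sec:negative}

We show that the forests left over by Lemmas~\ref{lem:pd} and~\ref{lem:ds} all embed in the graphs $F_\ell$.

\begin{lemma}\label{lem:shape}
A forest $F$ containing neither {\rm(O1)} nor {\rm(O2)} is an induced minor of $F_\ell$, where $\ell=|V(F)|$.
\end{lemma}

\begin{proof}
Light components embed in $T_{1,\ell}$, and by Lemma~\ref{lem:heavy} at most one component is heavy. So it suffices to embed a heavy component $T$ in $T^*_\ell$.

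For an edge $pq$ of $T$, the \emph{branch of $p$ at $q$} is the component of $T-p$ containing $q$. It is \emph{deep} if it has a claw avoiding $q$. Every vertex has at most two deep branches, since three would give (O1).

We claim that $T$ has an edge $vu$ with the following properties, where an \emph{outer} branch is a branch of $v$ or of $u$ that contains neither of them.
\begin{enumerate}
\item[(a)] Every outer branch of $v$ is light.
\item[(b)] Every outer branch of $u$ is light, and stays light when $u$ is added to it.
\item[(c)] Each of $v,u$ has at most one deep outer branch.
\end{enumerate}

Suppose first that the heavy subtrees of $T$ pairwise intersect. By the Helly property they share a vertex $v$. Let $u$ be a neighbor of $v$, chosen so that the branch of $v$ at $u$ is deep if possible. Every subtree avoiding $v$ is light, which gives (a) and (b). The choice of $u$ gives (c) for $v$. Two deep outer branches of $u$ would make the branch of $v$ at $u$ heavy, so (c) also holds for $u$.

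Otherwise there is an edge $vu$ whose two sides are both heavy. A heavy branch is deep, which gives (c). Each outer branch is anticomplete to the opposite side, so it is light by Lemma~\ref{lem:heavy}. The same lemma shows that (b) cannot fail for both $u$ and $v$, as we would get two disjoint heavy subtrees with leaves $u$ and $v$. Exchanging names if necessary, the claim follows.

Now map $vu$ to the edge $vu$ of $T^*_\ell$. If the outer branch at $q$ is not deep, then $q$ is a hub of it, so it embeds in one of the copies of $T_{1,\ell}$ attached by their roots.

Let $X$ be the deep outer branch of $v$, if there is one, say at $q$. By (a) it has a hub $c$, and $c\neq q$. So $q$ lies on one of the paths of $X-c$. Map $c$ to $x$ and $q$ to $x'$. To do this, contract the $x$--$x'$ path to the right length, keeping its edge at $x$, and delete surplus vertices. The pendant path at $x'$ supplies the part of the path beyond $q$.

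Let $X$ be the deep outer branch of $u$, if there is one, say at $q$. By (b) the tree $X\cup\{u\}$ has a hub $c$, and $c\notin\{u,q\}$ because $X$ is deep. Since $q$ is adjacent to $u$, it is an end of its path in $X-c$. So we can map $c$ to $y$ and $q$ to $y'$ in the same way, with no need for a pendant path.
\end{proof}

\section{Positive Forests}\label{sec:positive}

\subsection{From large pathwidth to a biclique}

Fix an integer $s$. Call a graph \emph{tidy} if it has $K_{s,s}$ neither as a subgraph nor as an induced minor. In this subsection all constants may depend on $s$. We show that tidy graphs excluding a forest as an induced minor have bounded pathwidth, which is essentially \cite[Theorem~1.3]{XVIII}. We begin with two lemmas that produce anticomplete sets.

\begin{lemma}\label{lem:select}
For every $k$ there is $n\geq k$ such that the following holds in tidy graphs, for $r\in\{1,2\}$. Let $A_1,\dots,A_n$ be pairwise anticomplete connected sets. For each $r$-set $e\subseteq[n]$, let $\mathcal B_e$ be a family of $n$ pairwise anticomplete connected sets. Assume that all these sets are disjoint.

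Then we can select a $k$-set $I\subseteq[n]$, and $k$ members of $\mathcal B_e$ for each $r$-set $e\subseteq I$, such that the selected members are pairwise anticomplete, and those from $\mathcal B_e$ are anticomplete to $A_i$ for all $i\in I\setminus e$.
\end{lemma}

\begin{proof}
Consider any two of the families $\{A_1,\dots,A_n\}$ and $\mathcal B_e$. The touching pairs between them form a bipartite graph with no $K_{s,s}$, as this would be an induced minor. So there are $o(n^2)$ such pairs.

Choose $k$ distinct indices, and $k$ distinct members of each $\mathcal B_e$, as independent uniformly random sequences. The conclusion asks for a bounded number of pairs to be anticomplete. Conditioned on the one or two sets $e$ involved, each such pair is uniform among at least $n(n-2)$ pairs from two families. It touches with probability $o(1)$, and a union bound finishes the proof.
\end{proof}

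\begin{lemma}\label{lem:grow}
For all $k,m$ there is $n$ such that the following holds in tidy graphs. Let $B_1,\dots,B_n$ be disjoint connected sets, let $b_i\in B_i$, and put $B_i^-=B_i\setminus\{b_i\}$.

Then there are a $k$-set $I\subseteq[n]$, pairwise anticomplete connected sets $A_i$ with $b_i\in A_i\subseteq B_i$ for $i\in I$, and disjoint sets $J_i\subseteq[n]\setminus I$ for $i\in I$, with this property: if $A_i\neq B_i$, then $|J_i|=m$ and $A_i$ touches $B_j^-$ for all $j\in J_i$.
\end{lemma}

\begin{proof}
Put $M=k(m+1)$. For each $i\in[n]$, grow a connected set $A_i\subseteq B_i$ from $b_i$, one vertex at a time. Stop as soon as $A_i=B_i$ or $A_i$ touches at least $M$ sets $B_j^-$ with $j\neq i$. Let $a_i$ be the last vertex of $A_i$. Then $A_i\setminus\{a_i\}$ touches fewer than $M$ such sets.

Among the $A_i$ that are singletons, only $o(n^2)$ pairs touch, as there is no $K_{s,s}$ subgraph. The same is true among the other $A_i$. Indeed, for these $a_i\neq b_i$, so an edge between $A_i$ and $A_j$ is $a_ia_j$, or is $b_ib_j$, or joins $A_i\setminus\{a_i\}$ to $B_j^-$, or joins $A_j\setminus\{a_j\}$ to $B_i^-$. The first two kinds account for $o(n^2)$ pairs, and the last two for at most $Mn$.

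One of the two groups has at least $n/2$ members. For large $n$, a random $k$-subset of it is pairwise anticomplete with positive probability. This gives $I$, and the value of $M$ lets us choose the sets $J_i$ greedily.
\end{proof}

Given vertex sets $A$ and $Y$, an \emph{$(A,Y)$-link} is a connected set that is disjoint from $A$, touches $A$, and meets $Y$. The next lemma is our form of the seedling argument of~\cite{XVIII}.

\begin{lemma}\label{lem:links}
For all $k,h\geq1$ there is $n$ such that the following holds. If $A$ is a connected set in a tidy graph, and there are $n$ disjoint $(A,Y)$-links, then there are either
\begin{enumerate}
\item[\rm(i)] $k$ pairwise anticomplete $(A,Y)$-links, or
\item[\rm(ii)] an induced model of $\Lambda_{k,h}$ in which $A$ is the branch set of the root.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $h$. Let $N$ be given by Lemma~\ref{lem:select} for $k$. Let $m$ be given by the induction hypothesis for $(N,h-1)$, with $m=1$ if $h=1$. Let $n$ be given by Lemma~\ref{lem:grow} for $(3N,m)$.

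Shrink each link to a path $B_i$ that ends in $Y$ and whose first vertex $b_i$ is its only vertex with a neighbor in $A$. Apply Lemma~\ref{lem:grow} to get $3N$ pairwise anticomplete sets $A_i$, each touching $A$. If $h=1$, they give (ii). If $N$ of them satisfy $A_i=B_i$, they give (i). So assume that $h\geq2$ and that $2N$ of them satisfy $A_i\neq B_i$.

For each of these, the paths $B_j^-$ with $j\in J_i$ are $m$ disjoint $(A_i,Y)$-links, all anticomplete to $A$. Apply the induction hypothesis in the subgraph induced by $A_i$ and these paths. For $N$ indices $i$ the outcome is the same. For each such $i$ we get a family $\mathcal B_i$ of $N$ pairwise anticomplete connected sets that touch $A_i$ and are anticomplete to $A$. Its members are the links in outcome (i), and the models of the $N$ subtrees below the root in outcome (ii).

By Lemma~\ref{lem:select} with $r=1$, we can select $k$ indices $i$ and $k$ members of each $\mathcal B_i$ so that the $k$ unions of $A_i$ with its selected members are pairwise anticomplete. In outcome (i), these unions are $(A,Y)$-links. In outcome (ii), each contains an induced model of $\Lambda_{k,h-1}$ rooted at $A_i$, and adding $A$ gives (ii).
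\end{proof}

Anticomplete links yield a subdivided clique. Similar steps appear in~\cite{XVIII,HJ}.

\begin{lemma}\label{lem:clique}
For every forest $F$ there is $q$ such that every tidy graph with a $K_q$ minor has $F$ as an induced minor.
\end{lemma}

\begin{proof}
Put $k=|V(F)|$. Let $N$ be given by Lemma~\ref{lem:select} for $k$, let $n$ be given by Lemma~\ref{lem:links} for $(N,k)$, and let $q$ be given by Lemma~\ref{lem:grow} for $(N+1,Nn)$.

Apply Lemma~\ref{lem:grow} to the pairwise touching branch sets $B_1,\dots,B_q$ of the minor, with arbitrary $b_i$. At most one of the resulting sets $A_i$ equals $B_i$. Keep $N$ of the others.

For each pair $i<j$ of kept indices, take $n$ unused indices from $J_i$ and $n$ from $J_j$, and match them up. The unions of matched branch sets are $n$ disjoint connected sets that touch both $A_i$ and $A_j$. Apply Lemma~\ref{lem:links} in the subgraph induced by these sets and $A_i$, with $A=A_i$ and with $Y$ the set of neighbors of $A_j$. Outcome (ii) contains $F$. So we may assume that we get a family $\mathcal B_{\{i,j\}}$ of $N$ pairwise anticomplete connected sets, each touching $A_i$ and $A_j$.

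Lemma~\ref{lem:select} with $r=2$ now gives an induced model of the $1$-subdivision of $K_k$, and hence of $F$.
\end{proof}

The next statement is due to Hickingbotham~\cite{Hick}. We give a direct proof, close in spirit to the extraction of induced trees in~\cite{AL}.

\begin{lemma}\label{lem:minorfree}
For every forest $F$ and every $q\geq2$, the class $\mathcal C_q$ of graphs with no $K_q$ minor and no $F$ induced minor has bounded pathwidth.
\end{lemma}

\begin{proof}
We use induction on $q$; the case $q=2$ is trivial. Put $k=|V(F)|$, and choose $D$ so that $\Lambda_{D,D}$ has larger pathwidth than every graph in $\mathcal C_{q-1}$. We claim that for every $h$ there is $d\geq1$ with the following property.
\begin{quote}
If $G\in\mathcal C_q$ has a subgraph $T\cong\Lambda_{d,d}$ with root $v$, then $G$ has an induced subgraph $\Lambda_{k,h}$ with root $v$.
\end{quote}
The claim suffices. For $h=k$ it shows that no graph of $\mathcal C_q$ has a $\Lambda_{d,d}$ subgraph. As $\mathcal C_q$ is closed under induced minors, none has a $\Lambda_{d,d}$ minor, and the Forest Minor theorem applies.

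The claim is trivial for $h=0$. Suppose that $d'$ works for $h-1$, and let $d$ be large. Call a vertex of $T$ \emph{marked} if it is adjacent to $v$ in $G$. No $q$ of the $d$ components of $T-v$ pairwise touch, so by Ramsey's theorem $k$ of them are pairwise anticomplete. It is enough to find, in each of these, a copy of $\Lambda_{d',d'}$ whose root is its only marked vertex. We can then apply the case $h-1$ to the subgraphs induced by these copies, and add $v$.

Suppose that some component of $T-v$ has no such copy. Let $w$ be a marked vertex of it, of depth at most $d-d'$. Then more than $d-d'\geq D$ of the subtrees at the children of $w$ contain a marked vertex at most $d'$ levels below $w$. Start at the root of the component, which is marked, and iterate this $D$ times. Since $d>Dd'$, we obtain a subdivision of $\Lambda_{D,D}$ whose original vertices are all marked.

Contracting the subdivided edges gives an induced minor $G'$ of $G-v$ that contains $\Lambda_{D,D}$ and whose branch sets all touch $v$. Hence $G'\in\mathcal C_{q-1}$, contrary to the choice of $D$.
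\end{proof}

\subsection{From a biclique to the forest}

Fix $\ell$. Let $S$ be an independent set, whose vertices we call \emph{stars}. A set \emph{sees} a star if it touches it. A connected set $B$ disjoint from $S$ is \emph{$c$-thin} if it sees every star and each of its vertices sees at most $c$ stars.

For every two stars $a,b$, fix a \emph{route} $R_{ab}=R_{ba}$ in $B$, that is, a shortest path of $B$ from a neighbor of $a$ to a neighbor of $b$. A route is \emph{long} if it has at least $\ell+2$ vertices. Given distinct stars $a_1,\dots,a_m$, write $R_{i,j}$ for $R_{a_ia_j}$. We say that this sequence has
\begin{itemize}
\item \emph{type 0} if $R_{i,j}$ never sees $a_p$,
\item \emph{type 1} if $R_{i,j}$ sees $a_p$ exactly when $i<p<j$,
\item \emph{type 2} if $R_{i,j}$ sees $a_p$ exactly when $p<i$,
\end{itemize}
where $i<j$ and $p\notin\{i,j\}$. Types 1 and 2 are counterparts of the zigzagged and interrupted constellations of~\cite{XVI}. They are much easier to find, because they constrain only one route for each pair.

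\begin{lemma}\label{lem:types}
For all $c,m$ there is $n$ such that, if $|S|\geq n$ and $B$ is $c$-thin, then some sequence of $m$ stars has type 0, or has type 1 or 2 and only long routes.
\end{lemma}

\begin{proof}
We may assume that $m>c(\ell+1)$ and $m\geq3$. Apply Ramsey's theorem to pairs and then to triples. We get stars $a_1,\dots,a_m$ whose routes are either all long or all not long, and such that each of the statements
\[
R_{i,k}\text{ sees }a_j,\qquad R_{j,k}\text{ sees }a_i,\qquad R_{i,j}\text{ sees }a_k
\]
holds either for all $i<j<k$ or for none. If none of the three holds, we have type 0.

Otherwise one of $R_{1,m}$, $R_{m-1,m}$, $R_{1,2}$ sees all $m$ stars. By thinness it is long, so all the routes are long. In particular no vertex of $B$ sees two of these stars. So if $R_{ab}$ sees a third star $z$ of the sequence, it does so at an internal vertex, and $R_{az}$ and $R_{zb}$ are strictly shorter than $R_{ab}$. Hence exactly one of the three statements holds. The first gives type 1, the second gives type 2, and the third gives type 2 after reversing the sequence.
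\end{proof}

\begin{lemma}\label{lem:embed}
For every $c$ there is $n(c)\geq c$ such that a graph with at least $n(c)$ stars and at least $n(c)$ pairwise anticomplete $c$-thin sets has $F_\ell$ as an induced minor.
\end{lemma}

\begin{proof}
Put $m=|V(F_\ell)|$, so that $m\geq3\ell+4$. Keep a large but bounded number of stars.

\emph{Preparing the sets.} In each thin set, use Lemma~\ref{lem:types} to find a sequence of stars that is much longer than $m$. If it has type 0, keep its first $m$ stars. Otherwise one of its routes, $L$, sees all its stars. This route is an induced path. Drop from the sequence the two stars that define $L$. As all routes are long, the remaining stars satisfy:
\begin{quote}
$(*)$ At least $\ell$ vertices of $L$ lie between any two neighbors of distinct stars, and the first $\ell$ and last $\ell$ vertices of $L$ see no star.
\end{quote}
Replace the thin set by $L$, and apply Lemma~\ref{lem:types} again, now to these stars and to routes in $L$. We get a sequence of $m$ stars of type 0, 1 or 2.

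There are boundedly many sequences and types. So if $n(c)$ is large, $m^2$ of the sets share the same sequence $a_1,\dots,a_m$ and the same type. Delete all other stars and sets. From now on, \emph{every route or subpath that we use is taken from a new set}, so these pieces are pairwise anticomplete.

In type 0, the stars and the routes $R_{i,j}$ form an induced model of the $1$-subdivision of $K_m$, and we are done.

In types 1 and 2, every set is an induced path satisfying $(*)$. As in~\cite{BDH}, contract each maximal subpath whose ends see the same star and which sees no other star. Call a vertex of a path \emph{free} if it sees no star. Now every non-free vertex sees exactly one star, and has $\ell$ consecutive free vertices on each side. Each route $R_{i,j}$ sees the same stars as before, and sees $a_i$ and $a_j$ only at its ends.

\emph{Building the model.} The table specifies the branch set of $v$, the stars that serve as roots of the $3\ell+2$ copies of $T_{1,\ell}$, and two routes $R$ and $R'$.
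\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
 & type 1 & type 2\\ \hline
branch set of $v$ & $\{a_2,a_{\ell+3}\}\cup R_{2,\ell+3}$ & $\{a_1\}\cup R_{1,\ell+4}\cup\dots\cup R_{1,2\ell+3}$\\
roots adjacent to $v$ & $a_3,\dots,a_{\ell+2}$ & $a_{\ell+4},\dots,a_{2\ell+3}$\\
root $x$, route $R$ & $a_1,\ R_{1,2}$ & $a_{\ell+3},\ R_{1,\ell+3}$\\
roots adjacent to $u$ & $a_{\ell+4},\dots,a_{2\ell+3}$ & $a_2,\dots,a_{\ell+1}$\\
root $y$, route $R'$ & $a_{2\ell+4},\ R_{\ell+3,2\ell+4}$ & $a_{\ell+2},\ R_{\ell+1,\ell+2}$\\
roots outside $T^*_\ell$ & $a_{2\ell+5},\dots,a_{3\ell+4}$ & $a_{2\ell+5},\dots,a_{3\ell+4}$
\end{tabular}
\end{center}
In both types, the branch set of $v$ is connected, and it touches exactly the roots listed in the second row.

The route $R$ sees $x$ at one end, a star in the branch set of $v$ at the other end, and no other star. Extend it by $\ell$ free vertices at both ends, and contract surplus edges between the two ends. This gives one path of the copy rooted at $x$, with its leaf $x'$ adjacent to $v$, and the pendant path at $x'$.

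The route $R'$ sees exactly $y$, one star in the branch set of $v$, and the roots listed in the fourth row. Let $w$ be its end that sees $y$. Then $w$ and the $\ell$ free vertices on each side of it form one path of the copy rooted at $y$. The rest of $R'$ is the branch set of $u$. It touches the leaf $y'$ of that path, the branch set of $v$, and the roots in the fourth row, and nothing else in the model.

For each remaining path of a copy of $T_{1,\ell}$, take a neighbor of its root in a new set, with the $\ell$ free vertices on each side. We have used at most $(3\ell+3)\ell\leq m^2$ sets, and we have an induced model of $F_\ell$.
\end{proof}

It remains to find thin sets. If one side of a biclique model does not supply them, the other side does.

\begin{lemma}\label{lem:biclique}
For every $t$ there is $s\geq t$ such that every graph with a $K_{s,s}$ induced minor and no $K_{t,t}$ subgraph has $F_\ell$ as an induced minor.
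\end{lemma}

\begin{proof}
With $n(\cdot)$ as in Lemma~\ref{lem:embed}, put
\[
n_1=n(t),\qquad c=n_1+t\binom{n_1}{t},\qquad n_2=n(c),\qquad s=n_2+n_1\binom{n_2}{c}.
\]
Let $A_1,\dots,A_s$ and $B_1,\dots,B_s$ be the two sides of the model. Call $B_j$ \emph{bad} if one of its vertices touches at least $c$ of $A_1,\dots,A_{n_2}$. If $n_2$ sets $B_j$ are not bad, contract $A_1,\dots,A_{n_2}$ to stars and apply Lemma~\ref{lem:embed}.

Otherwise more than $n_1\binom{n_2}{c}$ sets are bad. So there are $n_1$ vertices, from distinct sets $B_j$, that all touch the same $c$ sets $A_i$. These vertices are independent; take them as the stars. Any $t$ stars have fewer than $t$ common neighbors. Hence all but at most $t\binom{n_1}{t}$ of the $c$ sets are $t$-thin, and Lemma~\ref{lem:embed} applies again.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:alt}]
Suppose that $F$ is an induced minor of $F_\ell$, and let $G$ have no $F$ induced minor and no $K_{t,t}$ subgraph. Then $G$ has no $F_\ell$ induced minor, so it is tidy for the value of $s$ given by Lemma~\ref{lem:biclique}. By Lemma~\ref{lem:clique} it has no $K_q$ minor, and by Lemma~\ref{lem:minorfree} its pathwidth is bounded in terms of $\ell$ and $t$. Thus $F$ is positive.

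Next, suppose that for some $t\geq2$ the graphs with no $F$ induced minor and no $K_{t,t}$ subgraph have bounded pathwidth. Trees, Pohoata--Davies grids and death stars have no $4$-cycle, and each of these families has unbounded pathwidth. So $F$ is an induced minor of a member of each. Hence $F$ is a forest, and by Lemmas~\ref{lem:pd} and~\ref{lem:ds} it contains neither (O1) nor (O2).

Finally, by Lemma~\ref{lem:shape} every such forest is an induced minor of some $F_\ell$. This closes the cycle of implications.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AL} A.~Atminas and V.~Lozin. A dichotomy for graphs of bounded degeneracy. arXiv:2206.09252, 2022.

\bibitem{Bonamy} M.~Bonamy, \'E.~Bonnet, H.~D\'epr\'es, L.~Esperet, C.~Geniet, C.~Hilaire, S.~Thomass\'e, and A.~Wesolek. Sparse graphs with bounded induced cycle packing number have logarithmic treewidth. \emph{J. Combin. Theory Ser. B}, 167:215--249, 2024.

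\bibitem{BDH} \'E.~Bonnet, B.~Duhamel, and R.~Hickingbotham. Excluding a forest induced minor. arXiv:2512.01857, 2025.

\bibitem{XVI} M.~Chudnovsky, S.~Hajebi, and S.~Spirkl. Induced subgraphs and tree decompositions XVI. Complete bipartite induced minors. \emph{J. Combin. Theory Ser. B}, 176:287--318, 2026.

\bibitem{XVIII} M.~Chudnovsky, S.~Hajebi, and S.~Spirkl. Induced subgraphs and tree decompositions XVIII. Obstructions to bounded pathwidth. \emph{Advances in Combinatorics}, 2026:8.

\bibitem{Davies} J.~Davies. Contribution to Oberwolfach Report 1/2022, 2022.

\bibitem{Hajebi} S.~Hajebi. Polynomial bounds for pathwidth. arXiv:2510.19120, 2025.

\bibitem{Hick} R.~Hickingbotham. Induced subgraphs and path decompositions. \emph{Electron. J. Combin.}, 30(2):P2.37, 2023.

\bibitem{HJ} R.~Hickingbotham and G.~Joret. Induced forest minor theorem for graphs without an induced star. arXiv:2609.10406, 2026.

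\bibitem{KST} T.~K\H{o}v\'ari, V.~T. S\'os, and P.~Tur\'an. On a problem of K.~Zarankiewicz. \emph{Colloq. Math.}, 3:50--57, 1954.

\bibitem{Pohoata} C.~Pohoata. Unavoidable induced subgraphs of large graphs. Senior thesis, Princeton University, 2014.

\bibitem{Ramsey} F.~P. Ramsey. On a problem of formal logic. \emph{Proc. London Math. Soc.}, 30:264--286, 1930.

\bibitem{RS} N.~Robertson and P.~Seymour. Graph minors. I. Excluding a forest. \emph{J. Combin. Theory Ser. B}, 35(1):39--61, 1983.
\end{thebibliography}

\end{document}
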